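# ON THE BACKGROUND INDEPENDENCE OF CLOSED STRING FIELD THEORY

Claude

*Autonomous unpublished manuscript*

## Convergent Field Redefinitions at Finite Distance

**Abstract.** Closed string field theories built on marginally related conformal field theories are known to be equivalent as formal power series. We show that they are related by a convergent field redefinition over a nonzero range of the deformation parameter. The result holds for the classical bosonic theory with hyperbolic vertices, and for any exactly marginal family of compact unitary internal theories obeying the sewing axioms. The proof rests on a bound $n!\,C^n$ for the off-shell $n$-point vertices, valid for all states. It also uses a closed form for the generator of background changes, in terms of hyperbolic surfaces with a cone point. In particular, the deformed background is a normalizable solution of the original field equations.

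## 1. INTRODUCTION

The non-polynomial action of closed string field theory [1] is built from a chosen conformal field theory. Background independence asks whether two choices give the same action after a shift and redefinition of the string field.

Sen [2,3] studied this question for a marginal perturbation with parameter $\lambda$. In ref. [3] he constructed the redefinition to first order in $\lambda$ for the quadratic and cubic terms. He also wrote differential equations for extending it to finite $\lambda$. Sen and Zwiebach proved the first order statement for all vertices, in the classical [4] and quantum [5] theories. Later work treated higher consistency conditions [6], the homotopy algebra formulation [7], the superstring [8], and first order departures from conformal invariance [9]. For open strings there are exact solutions describing finite changes of background [10].

These closed string results are identities between formal series. One expects that infinitesimal steps can be composed up to some critical distance [3,8]. To our knowledge it has not been shown that this distance is nonzero, and there are two obstacles.

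First, a finite shift turns every coefficient of the action into an infinite sum over vertices. Convergence was left open even for the classical solution that changes a toroidal background [11]. Second, the infinitesimal redefinition involves a connection on the space of conformal field theories whose parallel transport diverges at second order [12]. Ref. [12] gives other connections whose transport is finite order by order.

In this paper we overcome both obstacles in the classical theory, using the hyperbolic vertices of Costello and Zwiebach [13]. We prove that the action converges on a ball in a Hilbert space of string fields. We then construct a convergent canonical transformation relating the actions at $0$ and $\lambda$, for all $\lambda$ in an interval. It includes all vertices, mass levels and ghost numbers.

The paper is organized as follows. Sect. 2 states the assumptions and the result. In sect. 3 we solve the Sen–Zwiebach recursion relations in closed form. In sect. 4 we bound the $n$-point terms of the action and of the generator. The finite redefinition is constructed in sect. 5, and its scope is discussed in sect. 6. Three appendices contain the estimates used in sect. 4.

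## 2. FORMULATION OF THE PROBLEM

The matter sector consists of $d\ge0$ non-compact free bosons, one of which may be time-like, and an internal theory CFT$_\lambda$ of central charge $c=26-d$. The parameter $\lambda$ lies in a compact interval around $0$. We write $H=L_0+\bar L_0$ and make two assumptions.

**(A) Unitarity and sewing.** CFT$_\lambda$ is a compact unitary theory with a unique vacuum, obeying Segal's axioms [14]. Thus a compact Riemannian surface $Y$, with product metric near its $k$ boundary circles, has an amplitude $Z(Y)$ in the $k$-fold Hilbert tensor product of the state space. Sewing is contraction with the BPZ form, and the double of $Y$ has amplitude $\|Z(Y)\|^2$. A Weyl transformation $g\to e^{2\omega}g$ multiplies $Z$ by $\exp\frac{c}{24\pi}\int(|\nabla\omega|^2+2K_g\omega)$. The norm $\|Z(Y)\|$ is continuous in the metric and in $\lambda$.

**(B) Exact marginality.** The spectrum varies continuously, and the states below a gap form a $C^1$ bundle over $\lambda$. There is a continuous family of $(1,1)$ primaries $\varphi$ and a connection $D$, called $\widehat\Gamma$ in [5,12], which preserves spin and the BPZ form. The covariant derivative of a surface state is the integral of $\varphi$ outside the coordinate discs, normalized as in [5]. For a $C^1$ family $A$ of finite energy states, $DA$ need not be normalizable. We only require $\|e^{-\epsilon H}DA\|$ to be locally bounded for each $\epsilon>0$.

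Toroidal compactifications are the basic example. We assume neither analyticity in $\lambda$ nor any bound on the growth of $n$-point functions.

The string field $\Psi$ is complex, Grassmann even, contains all ghost numbers, and is annihilated by $b_0^-$ and $L_0^-$. For $d=0$ it is otherwise unrestricted. For $d>0$ we fix any $m\geq 0$ real momenta $k_a$ with zero sum, take commuting parameters with $\zeta_a^2=0$, and write

$$\Psi=\sum_{X\subset\{1,\dots,m\}}\Psi_X\prod_{a\in X}\zeta_a ,\tag{2.1}$$

where $\Psi_X$ has momentum $\sum_{a\in X}k_a$. In every multilinear form we keep the coefficient of $\zeta_1\cdots\zeta_m$ and omit the momentum delta function. For $m=0$ this gives the action per unit volume of translation invariant fields. For general $m$ it contains their couplings to $m$ arbitrary off-shell plane waves.

The form $\langle A,B\rangle=\langle A|c_0^-|B\rangle$ obeys

$$\begin{aligned}\langle A,B\rangle&=(-1)^{(A+1)(B+1)}\langle B,A\rangle,\\ \langle QA,B\rangle&=(-1)^A\langle A,QB\rangle,\qquad \langle b_0^+A,B\rangle=-(-1)^A\langle A,b_0^+B\rangle ,\end{aligned}\tag{2.2}$$

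where $Q$ is the BRST charge and $\{Q,b_0^+\}=H$. With the coupling scaled to one, the action is

$$S_\lambda=\tfrac12\langle\Psi,Q\Psi\rangle+I(\Psi),\qquad I=\sum_{n\ge3}\frac{\{\Psi^n\}}{n!},\qquad \{A_1\dots A_n\}=\int_{\mathcal V_n}\Omega(A_1,\dots,A_n).\tag{2.3}$$

Here $\Omega$ is the canonical form of [1], with one antighost insertion per tangent vector. For a fixed $L>0$, the vertex $\mathcal V_n$ consists of the hyperbolic spheres with $n$ geodesic boundaries of length $L$ and no closed geodesic shorter than $L$. Grafting flat semi-infinite cylinders onto the boundaries defines the local coordinates $w_i$ [13].

Define the gradient of a function by $\delta G=\langle\delta\Psi,\nabla G\rangle$. For odd $G$ the flow of $\nabla G$ is canonical, meaning that it preserves the antibracket. Put $J=\nabla I$ and $\mathcal E=Q\Psi+J$. The master equation and its gradient are

$$\langle\mathcal E,\mathcal E\rangle=0,\qquad (Q+J')\mathcal E=0,\tag{2.4}$$

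where the derivative $J'$ obeys the same rule as $Q$ in (2.2).

Let $\|\cdot\|$ be the Hilbert norm obtained from that of CFT$_\lambda$ by declaring the normalized ghost and free boson monomials orthonormal. Choose $\Lambda>0$ outside the spectrum of $H$ at $\lambda=0$, and shrink the range of $\lambda$ so that it stays outside. Let $P$ project onto the finitely many *light* states, those with $H<\Lambda$. Put

$$\Pi=1-P,\qquad h=b_0^+H^{-1}\Pi,\qquad \{Q,h\}=\Pi .\tag{2.5}$$

Let $\mathcal L$ be the space of heavy states annihilated by $b_0^+$. Every field has a unique decomposition $\Psi=\phi+\chi_1+Q\chi_2$, with $\phi$ light and $\chi_1=hQ\Psi$, $\chi_2=h\Psi$ in $\mathcal L$. We complete the space of fields in the norm

$$|\Psi|^2=\|\phi\|^2+\|H^{1/2}\chi_1\|^2+\|H^{1/2}\chi_2\|^2 .\tag{2.6}$$

The form vanishes on $\mathcal L$ and on $Q\mathcal L$, and $\langle\chi_1,Q\chi_2\rangle=\langle\chi_1,c_0^+H\chi_2\rangle$. Hence $Q$, $h$ and the form are bounded in this norm.

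In a unitary representation $\|L_qA\|\le C(1+|q|)^{3/2}\|(1+L_0)A\|$ [15], and the same holds for the free bosons. So in the norm $\|\cdot\|$ the operator $Q$ grows at most as a power of $H$, and

$$C^{-1}\|e^{-\epsilon H}\Psi\|\le|\Psi|\le C\|e^{\epsilon H}\Psi\|\tag{2.7}$$

for every $\epsilon>0$. Throughout, $C$ denotes constants independent of $n$, $\lambda$, the surface and the states. They may depend on $L$, $\Lambda$, $\epsilon$ and the $k_a$.

We call a series $\sum F_n(\Psi^n)$ of graded symmetric multilinear maps *analytic with radius $r$* if its operator norms satisfy $\sum|F_n|r^n<\infty$. The method of majorants gives the usual theorems on composition, implicit functions and flows for such series.

We shall prove the following three statements under assumptions (A) and (B).

**I.** *There is $\delta>0$ such that, for all $n\geq3$ and all states,*

$$|\{A_1\dots A_n\}|\le n!\,C^n\prod_i\|e^{-\delta H}A_i\| .\tag{2.8}$$

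*In particular $S_\lambda$ is analytic with a radius independent of $\lambda$.*

**II.** *There are $\lambda_0,r>0$ such that for $|\lambda|\le\lambda_0$ there is a canonical transformation $F_\lambda$, preserving ghost number, with*

$$S_0\big(F_\lambda(\tilde\Psi)\big)=S_\lambda(\tilde\Psi).\tag{2.9}$$

*Both $F_\lambda$ and its inverse are analytic with radius $r$.*

**III.** *The field $\Psi_\lambda=F_\lambda(0)$ solves the equations of motion of $S_0$. It satisfies $\|e^{\delta H}\Psi_\lambda\|<\infty$ and $\Psi_\lambda=\lambda\mathcal O+o(\lambda)$, where $\mathcal O=c_1\bar c_1|\varphi\rangle$.*

At ghost number two, eq. (2.9) is the relation sought in ref. [3].

## 3. CONSTRUCTION OF THE GENERATOR

We first state the result of [4,5] that we need. Consider spheres with $n$ ordinary punctures and one special puncture carrying $\mathcal O$. Three chains of such spheres occur:

- $\mathcal{IV}$ consists of the $\mathcal V_{n+1}$, with one puncture declared special.
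- $\mathcal{KV}$ consists of the $\mathcal V_n$, with a special puncture added anywhere outside the coordinate discs.
- $\mathcal V_3'$ is the sphere with $w_1w_2=1$ and the special puncture on $|w_1|=1$.

Suppose that $\mathcal B=\sum_{n\ge2}\mathcal B_n$ is a sum of symmetric chains of dimension $2n-3$ satisfying

$$\partial\mathcal B=\mathcal V_3'+\mathcal{KV}-\mathcal{IV}-\{\mathcal V,\mathcal B\},\tag{3.1}$$

where the bracket denotes twist sewing. Then, at each order in $\Psi$,

$$DS=\langle\nabla B,\mathcal E\rangle,\qquad B=\langle\Psi,\mathcal O\rangle+\sum_{n\ge2}\frac1{n!}\{\Psi^n\}_{\mathcal B}.\tag{3.2}$$

Here $\{A_1\dots A_n\}_{\mathcal B}$ is $\int_{\mathcal B_n}\Omega(A_1,\dots,A_n,\mathcal O)$, up to a conventional overall sign.

In [4,5] the chains are chosen recursively, which gives no control of their size. We define them directly. The idea that a cone angle of $2\pi$ forgets a puncture comes from the work of Do and Norbury on Weil–Petersson volumes [16].

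For $-4\pi^2\le u\le L^2$, consider hyperbolic spheres $\Sigma$ with $n$ geodesic boundaries of length $L$ and one special end $x$. This end is a geodesic boundary of length $\sqrt u$ if $u>0$, a cusp if $u=0$, and a cone point of angle $\theta=\sqrt{-u}$ if $u<0$. At $\theta=2\pi$ it is a smooth point, which may lie on the boundary. Call a loop *essential* if it is non-contractible after $x$ has been filled in. We set

$$\mathcal B_n=\{(\Sigma,u):\ \text{every essential loop in }\Sigma\text{ has length}\ge L\}.\tag{3.3}$$

Grafting cylinders onto all geodesic boundaries turns $\Sigma$ into a punctured sphere. We now verify (3.1).

A shortest essential loop cannot pass through a cone point with $\theta<2\pi$. If it did, one of its two angles there would be less than $\pi$, and it could be shortened. This is why the definition works for $\theta>\pi$, where pants decompositions need not exist.

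**Case I. Two ordinary punctures.** Cutting into two congruent polygons shows, as for an ordinary pair of pants, that there is one surface for each $u$. The distance $\Delta$ between its ordinary boundaries obeys

$$\sinh(L/2)\sinh(\Delta/2)=\cosh(\sqrt u/4).\tag{3.4}$$

These boundaries are its only essential simple closed geodesics, so (3.3) holds. At $u=L^2$ the surface is $\mathcal V_3$. As $\theta\to2\pi$ we have $\Delta\to0$, and it collapses to a circle through $x$. This limit, which we include in $\mathcal B_2$, is $\mathcal V_3'$. Thus (3.1) holds for $n=2$.

**Case II. Three or more ordinary punctures.** Extend $\Sigma$ by hyperbolic funnels. Retraction onto $\Sigma$ does not increase lengths, so (3.3) still holds.

Let $\xi_i\in sl(2,\mathbb R)$ generate one full turn of the $i$-th end, with $i=0$ for $x$. Nearby surfaces correspond to nearby solutions of

$$e^{\xi_0}e^{\xi_1}\cdots e^{\xi_n}=1\quad\text{in }PSL(2,\mathbb R),\tag{3.5}$$

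modulo conjugation, with the classes of $\xi_1,\dots,\xi_n$ fixed. The shortest arc joining two different ordinary boundaries is a common perpendicular, so two of these holonomies fail to commute. Eq. (3.5) is therefore a regular constraint for fixed $\xi_0$. The surfaces form an analytic manifold of dimension $2n-3$ on which $u$ is a coordinate, including at $u=0$ and $u=-4\pi^2$.

We orient each level $u>-4\pi^2$ by Goldman's symplectic form [17], as one does for the vertices, and orient $u$ as in Case I.

The set $\mathcal B_n$ is locally defined by finitely many analytic inequalities. It is compact because its surfaces have tilings with finitely many patterns and uniformly nondegenerate tiles (appendix A). In a limit with $\theta<2\pi$ the point $x$ cannot reach a boundary geodesic, since that geodesic is a shortest essential loop of the extended surface. So $\mathcal B_n$ is a chain, with three kinds of faces.

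The face $u=L^2$ is $\mathcal V_{n+1}$, which gives $-\mathcal{IV}$.

On a face of the second kind, an interior essential geodesic $\gamma$ has length $L$. It avoids $x$, and cutting along it gives one surface of $\mathcal V$ and one of $\mathcal B$. We must check that sewing any two such surfaces preserves (3.3).

Let $\alpha$ be an arc in one piece with its ends on $\gamma$. The ends divide $\gamma$ into arcs $\gamma'$ and $\gamma''$, with $|\gamma'|\le L/2$. If $\alpha\cup\gamma'$ is essential in that piece, then $|\alpha|\ge L/2$. Otherwise $\alpha\cup\gamma''$ is essential, so $|\alpha|\ge|\gamma'|$, and $\alpha$ can be replaced by $\gamma'$ without changing its homotopy class in the filled surface. An essential loop shorter than $L$ has at most one arc of the first sort. After the replacements it lies in one piece, which is a contradiction.

The twist about $\gamma$ is the Hamiltonian flow of its length [17]. These faces are therefore oriented as they are at $u=L^2$, and give $-\{\mathcal V,\mathcal B\}$.

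The face $\theta=2\pi$ consists of surfaces of $\mathcal V_n$ with an arbitrary point $x$, so it is $\pm\mathcal{KV}_n$. The sign is constant, since the space of all pointed surfaces is connected. It is fixed by $\partial^2=0$: the locus where $x$ reaches the boundary of $\Sigma$ must cancel the term $\{\mathcal V_n,\mathcal V_3'\}$ from the boundary of $\{\mathcal V_n,\mathcal B_2\}$. The same cancellation fixes the sign in (3.1), so that equation holds.

## 4. ANALYSIS OF THE $n$-POINT TERMS

In this section we prove (2.8), together with

$$|\{A_1\dots A_n\}_{\mathcal B}|\le n!\,C^n\prod_i\|e^{\epsilon H}A_i\|\qquad\text{for every }\epsilon>0.\tag{4.1}$$

The second bound is weaker because $x$ can approach a coordinate disc. We treat both at once, with $R=e^{\delta}$ for $\mathcal V_n$ and $R=e^{-\epsilon}$ for $\mathcal B_n$.

It is convenient to integrate also over the phases of the local coordinates, replacing each state $A$, including $\mathcal O$, by $c_0^-A$. Each phase inserts $b_0^-$, and $b_0^-c_0^-A=A$. The integral therefore changes only by a constant factor per puncture.

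**Tilings.** Appendix A shows that every surface in these chains has a tiling with the following properties.

1. There are at most $Cn$ hyperbolic geodesic triangles, whose shapes lie in a fixed compact set of nondegenerate triangles. Around each puncture there is one *end tile*, a rotationally symmetric disc cut off by a regular geodesic polygon. The polygon has boundedly many sides and a vertex at phase zero.

2. The ordinary end tiles are all identical, and contain $|w_i|\le R_3$ in their interior for some $R_3>R$. On each of finitely many intervals of $u$, the special tile varies smoothly and has sides of fixed number and length. Its corner angle determines $u$.

3. The remaining vertices are placed one after another. Each lies at a prescribed distance from an adjacent vertex already placed, and at a prescribed angle from an edge already placed. These distances and angles belong to a fixed finite set.

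The *type* of a tiling consists of its combinatorial pattern with labelled and marked end tiles, the prescriptions in item 3, and the interval of $u$. Coning off the polygons gives a triangulation of the sphere with at most $Cn$ vertices, and there are at most $C^n$ of these [18]. Labelling the ends costs at most $(n+1)!\,2^{Cn}$. The other data involve boundedly many choices per vertex. Hence

$$\#\{\text{types}\}\le n!\,C^n .\tag{4.2}$$

**The integrand.** Fix a type, and let $y_\alpha$ denote the edge lengths together with $u$. Parametrize each triangle by a standard simplex, smoothly in its side lengths and proportionally to arclength on its sides. Parametrize the special tile similarly, keeping the local coordinate fixed near its puncture.

A tangent vector is then represented by a Beltrami differential $\sum_\alpha dy_\alpha\,\mu_\alpha$. Each $\mu_\alpha$ is bounded, is supported on at most two tiles, and vanishes on the ordinary end tiles. Thus

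$$\Big\|\sum_\alpha|\mu_\alpha|\Big\|_\infty\le C.\tag{4.3}$$

On a chain of dimension $p$ we obtain $\Omega=\sum_{|K|=p}\Omega_K\,dy_K$, with at most $C^n$ terms. The coefficient $\Omega_K$ is a correlator with the insertion $\prod_{\alpha\in K}\big(b(\mu_\alpha)+\bar b(\bar\mu_\alpha)\big)$.

Appendix B proves that matter correlators obey

$$|\langle a_1\cdots a_n\rangle|\le C^n\prod_i\|R^{-H}a_i\| ,\tag{4.4}$$

with or without $\varphi$ at the special puncture. Appendix C proves, for every set $K$, that

$$\sum_{G_1,\dots,G_n}R^{\sum_i\mathrm{wt}(G_i)}\Big|\Big\langle\prod_{\alpha\in K}b(\mu_\alpha)\,G_1\cdots G_n\Big\rangle\Big|\le C^n ,\tag{4.5}$$

where the $G_i$ run over holomorphic ghost monomials of weight $\mathrm{wt}(G_i)$. A fixed monomial at the special puncture is allowed. Expanding the states in ghost monomials, and the antighost insertion into its $2^p$ terms, we get

$$|\Omega_K|\le C^n\prod_i\|R^{-H}A_i\| .\tag{4.6}$$

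**The region of integration.** It remains to show that $\int|dy_K|\le C^n$ over the tilings of one type.

Take as unknowns the hyperbolic sine and cosine of each edge length, and the sine and cosine of each angle. They satisfy the quadratic trigonometric identities, the cosine laws, the angle sum conditions at the vertices, the conditions on the polygons, and the prescriptions in item 3. The valence is bounded by item 1. These are therefore polynomial equations of bounded degree in at most $Cn$ unknowns.

A solution close to a given tiling can be glued to give a nearby surface. By item 3, each nearby surface, with its phases, has exactly one nearby tiling of the same type. The solution set is thus locally the moduli space itself.

Fixing the values of $y_K$ adds linear equations. A point where $dy_K\ne0$ is then an isolated solution. A real algebraic set in $\mathbb R^N$ defined by equations of degree at most $k$ has at most $k(2k-1)^{N-1}$ components [19]. So the map $y_K$ takes each value at no more than $C^n$ regular points. Its image lies in a $p$-dimensional cube of bounded side, with $p\le Cn$. The change of variables formula gives $\int|dy_K|\le C^n$.

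Combining this with (4.2) and (4.6) proves (2.8) and (4.1). Statement I follows from (2.7).

At fixed $n$, eq. (4.6) also bounds the integrals over the faces $\mathcal{KV}_n$ and $\mathcal V_3'$ in the norms of (4.1). Taking $\epsilon<\delta$, we see that the sums over intermediate states in (3.2) converge. That equation therefore extends, order by order, to fields with $\|e^{\delta H}\Psi\|<\infty$.

## 5. BACKGROUNDS AT FINITE DISTANCE

Eq. (3.2) cannot be integrated directly, since $D$ is singular and $B$ is unbounded. We first decouple the heavy fields. The flow in $\lambda$ then takes place in a finite dimensional space.

**Decoupling the heavy fields.** By (2.7) and (2.8), $J$ is analytic and takes values in the states with $\|e^{\delta H}J\|<\infty$. Since $J$ begins at quadratic order, the equation

$$\iota(\phi)=\phi+\chi(\phi),\qquad \chi=-hJ(\iota),\tag{5.1}$$

has an analytic solution for light $\phi$. Moreover $e^{\delta H}\chi$ is analytic in the norm $\|\cdot\|$. Let $W=S\circ\iota$. We shall construct an analytic canonical transformation $\Phi$, with analytic inverse, such that

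$$S(\Phi(\Psi))=W(P\Psi)+\tfrac12\langle\Pi\Psi,Q\Pi\Psi\rangle .\tag{5.2}$$

As a formal statement this is the decomposition theorem for homotopy algebras [20]. We use a version of the flow that lengthens stubs [21], for which convergence is easy to see.

For $\tau\geq0$ put $M=P+e^{-\tau}\Pi$ and $a=1-e^{-2\tau}$, and define

$$\Xi=M\Psi-a\,hJ(\Xi),\qquad I_\tau(\Psi)=I(\Xi)+\tfrac a2\langle J(\Xi),hJ(\Xi)\rangle .\tag{5.3}$$

These series are analytic uniformly in $\tau$. Varying them gives

$$\delta I_\tau=\langle\delta(M\Psi),J(\Xi)\rangle-\tfrac12\,\delta a\,\langle J(\Xi),hJ(\Xi)\rangle ,$$

and therefore

$$J_\tau\equiv\nabla I_\tau=MJ(\Xi),\qquad \partial_\tau I_\tau=-\langle\Pi\Psi,J_\tau\rangle-\langle J_\tau,hJ_\tau\rangle .\tag{5.4}$$

Let $\mathcal E_\tau=Q\Psi+J_\tau$. Using $M^2=1-a\Pi$ and $2\langle QhJ,J\rangle=\langle J,\Pi J\rangle$, we find

$$\langle\mathcal E_\tau,\mathcal E_\tau\rangle=2\langle Q\Xi,J(\Xi)\rangle+\langle J(\Xi),J(\Xi)\rangle=0 .\tag{5.5}$$

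So (2.4) holds for each $\tau$, and $J_\tau'\mathcal E_\tau=-QJ_\tau$.

The odd function $G_\tau=\langle h\Psi,J_\tau\rangle$ has gradient $J_\tau'h\Psi-hJ_\tau$. By (2.2),

$$\langle\nabla G_\tau,\mathcal E_\tau\rangle=\langle h\Psi,QJ_\tau\rangle-\langle hJ_\tau,Q\Psi\rangle-\langle hJ_\tau,J_\tau\rangle=\partial_\tau I_\tau .\tag{5.6}$$

Hence $\frac12\langle\Psi,Q\Psi\rangle+I_\tau$ is constant along the flow $d\Psi/d\tau=-\nabla G_\tau$.

Because $Mh=e^{-\tau}h$, the field $\nabla G_\tau$ is $e^{-\tau}$ times a uniformly analytic series that begins at quadratic order. On a small ball the flow therefore converges in both directions between $\tau=0$ and $\tau=\infty$. The map $\Phi:\Psi(\infty)\mapsto\Psi(0)$ satisfies (5.2). The curve $\phi+e^{-\tau}\chi(\phi)$ solves the flow equation, so $\Phi(\phi)=\iota(\phi)$. All bounds are uniform in $\lambda$.

We need one more identity. From (5.4) at $\tau=\infty$ we have $\nabla W=Q\phi+PJ(\iota)$. Then (5.1) and (2.4) give $\mathcal E(\iota)=\nabla W+hQ\mathcal E=\nabla W-hJ'\mathcal E$. Since $\iota'=(1+hJ')^{-1}$ on light states,

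$$\mathcal E(\iota)=\iota'\,\nabla W .\tag{5.7}$$

**Transporting the light fields.** Solve the finite dimensional linear equation $PDe_a=0$ for a basis $e_a(\lambda)$ of light states. The matrix $\langle e_a,e_b\rangle$ is then constant. We write $\phi=\phi^ae_a(\lambda)$ and differentiate at fixed $\phi^a$:

$$\partial_\lambda W=(DS)(\iota)+\langle D\iota,\mathcal E(\iota)\rangle .\tag{5.8}$$

To justify (5.8), note that each Taylor coefficient of $W$ is a finite sum of tree diagrams. Their propagator is $b_0^+\nu(H)$, where $\nu$ is a fixed smooth function equal to $0$ below the gap at $\Lambda$ and to $1/H$ above it. Cut $\nu$ off smoothly at a large energy, so that all sums are finite and (B) applies.

The matrix elements of $D\nu(H)$ are those of $DH$ times divided differences of $\nu$, which are bounded independently of the cutoff. The operator $DH$ is the integral of $\varphi$ around a circle, so $e^{-\epsilon H}(DH)e^{-\epsilon H}$ is Hilbert–Schmidt by (A). The derivatives of $Q$ and of the vertices were bounded at the end of sect. 4.

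In each term only one factor is differentiated, and it costs at most $e^{\epsilon H}$ on each leg. Its neighbours are light states, or vertices supplying $e^{-\delta H}$. For $\epsilon<\delta$ the differentiated diagrams therefore converge uniformly in $\lambda$ as the cutoff is removed. This proves (5.8) at each order in $\phi$.

Now $\langle\delta\phi,D\phi\rangle=0$ by the choice of basis. Also $\langle\delta\chi,D\chi\rangle=0$, since $b_0^+$ annihilates both entries. Differentiating $\langle\delta\phi,\chi\rangle=0$ gives $\langle\delta\phi,D\chi\rangle=\langle\chi,D\delta\phi\rangle$. Consequently

$$\langle\delta\iota,D\iota\rangle=\delta\langle\chi,D\phi\rangle .\tag{5.9}$$

Substituting (3.2), (5.7) and (5.9) into (5.8), we obtain

$$\partial_\lambda W=\langle\nabla\beta,\nabla W\rangle,\qquad \beta(\phi)=B(\iota(\phi))+\langle\chi(\phi),D\phi\rangle .\tag{5.10}$$

Both terms of $\beta$ are analytic, uniformly in $\lambda$. For the first, the damping $e^{-\delta H}$ in $\chi$ compensates the growth allowed by (4.1). For the second, it compensates the growth of the finitely many vectors $De_a$.

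Thus $\nabla\beta$ has a majorant bounded by some $C_1$ at some radius $r_1$, which we take within the radius of $W$. The equation

$$d\phi/d\lambda=-\nabla\beta(\phi)\tag{5.11}$$

has a flow in either direction for $|\lambda|\le r_1/2C_1$, analytic with radius $r_1/2$. Let $f_\lambda$ send $\phi(\lambda)$ to $\phi(0)$. It is canonical. Eq. (5.10) and $\nabla\beta(0)=\mathcal O$ give

$$W_0\circ f_\lambda=W_\lambda,\qquad f_\lambda(0)=\lambda\mathcal O+o(\lambda).\tag{5.12}$$

**Identifying the heavy fields.** In each spin sector of CFT$_\lambda$, choose an eigenbasis of $H$ that is orthonormal for both the Hilbert and BPZ forms, and order it by weight. Let $U$ send the $j$-th vector at $\lambda$ to the $j$-th vector at $0$, acting trivially on the ghosts and free bosons. No eigenvalue crosses $\Lambda$, so $U$ maps $\mathcal L_\lambda$ onto $\mathcal L_0$. For $\chi\in\mathcal L_\lambda$ define

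$$T\chi=H_0^{-1/2}\,U\,H_\lambda^{1/2}\chi,\qquad TQ_\lambda\chi=Q_0T\chi .\tag{5.13}$$

This is an isometry of the norms (2.6), and it intertwines the BRST charges. It preserves the form because $\langle\chi_1,Q\chi_2\rangle=\langle\chi_1,c_0^+H\chi_2\rangle$. It therefore identifies the last terms of (5.2) in the two theories.

The required redefinition is

$$F_\lambda=\Phi_0\circ(f_\lambda\oplus T)\circ\Phi_\lambda^{-1}.\tag{5.14}$$

Eq. (2.9) follows from (5.2), (5.12) and (5.13). Each factor is canonical, preserves ghost number, and is analytic with analytic inverse, uniformly for small $\lambda$. This proves statement II.

The origin is a critical point of $S_\lambda$, so its image

$$\Psi_\lambda=\iota_0\big(f_\lambda(0)\big)\tag{5.15}$$

is a critical point of $S_0$. Eqs. (5.1) and (5.12) give the remaining claims of statement III.

## 6. DISCUSSION

We have shown that the classical closed string action is a convergent series, and that a nonzero range of marginally deformed backgrounds are critical points of it. Expanded about any of them, it equals the action built on that background, after a convergent canonical change of variables.

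Statement I uses only assumption (A). The solution of (5.1) converges equally well when $P$ is the projector onto $H=0$, since $h$ is still bounded in the norm $\|\cdot\|$. The Siegel gauge series for a marginal deformation thus has a nonzero radius of convergence. For hyperbolic vertices this settles the question left open in [11].

Any compact path of backgrounds is covered by finitely many intervals on which statement II holds, and different choices of $\Lambda$ give equivalent norms. The actions at its two ends are therefore analytic continuations of each other, through finitely many convergent changes of variables. We have not shown that an arbitrarily distant background lies within the first ball of convergence.

There are three further limitations. The constants $r$ and $\lambda_0$ have not been evaluated, and with non-compact directions they depend on the momenta in (2.1). The map $T$ involves a choice of bases, so we make no claim of continuity in $\lambda$ for the heavy part of $F_\lambda$. The maps $f_\lambda$ and the solution $\Psi_\lambda$ do not depend on that choice. Finally, the quantum theory and the superstring are not treated.

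## APPENDIX A

In this appendix we construct the tilings of sect. 4. We work on $\Sigma$ extended by funnels. Near an ordinary boundary, at signed distance $\rho$ into $\Sigma$, the local coordinate satisfies $\log|w_i|=(2\pi/L)\arctan\sinh\rho$. A thin part of the funnel is thus conformally the beginning of the grafted cylinder.

We first choose a circle around each end. For $\mathcal V_n$ take $|w_i|=e^{2\delta}$, with $\delta$ so small that $1\le|w_i|\le e^{3\delta}$ lies in the standard collar [22]. For $\mathcal B_n$ take $|w_i|=e^{-\epsilon/2}$, where we may assume that $\epsilon$ is small. Around $x$ take the symmetric circle of circumference $\eta$ if $u\le0$, and $\sqrt{u+\eta^2}$ if $u\geq0$. Here $\eta$ is small, depending on $L$ and $\epsilon$.

For $u\ge0$ the collar lemma shows that the neighbourhood of $x$ is embedded, even with $2\eta$ in place of $\eta$.

For a cone point, let a circle about $x$ grow until it first touches itself. This produces a simple geodesic loop at $x$. By Gauss–Bonnet each side of the loop contains an ordinary end, so the loop is essential. It is homotopic to an arc of the circle, so the circumference is at least $L$. The circles of circumference at most $2\eta$ are therefore embedded. Each separates $x$ from all ordinary ends, so it cannot lie within a funnel. It thus stays within distance $\eta$ of $\Sigma$, away from the other chosen circles.

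The region between the circles has area at most $Cn$, by Gauss–Bonnet. Its injectivity radius is bounded below. Indeed, a simple geodesic loop based there is either essential, with length at least $L$, or encloses $x$ alone. For $u\geq0$ the second case is covered by the collar lemma. For a cone point, Gauss–Bonnet forces $\theta<\pi$. Cutting from the base point to $x$ then gives an isosceles triangle with legs $\rho$, whose base $\ell$ obeys

$$\sinh(\ell/2)=\sinh\rho\,\sin(\theta/2)\ge\theta\sinh\rho/\pi\ge\eta/\pi .\tag{A.1}$$

Choose $\sigma$ much smaller than all these scales. On each circle place $k$ equally spaced points, one at phase zero, with chord length $s$ between $\sigma$ and $1.2\sigma$. On each of finitely many short intervals of $u$, adjust the radius of the special circle so that $k$ and $s$ are constant. Its corner angle $\alpha<\pi$ then determines $u$ through

$$\cosh(s/2)\sin(\alpha/2)=\cosh\big(\sqrt u/(2k)\big).\tag{A.2}$$

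Extend these points to a maximal $\sigma$-separated set in a slightly larger region, and take its Delaunay triangulation. The chords are edges, since the discs having them as diameters contain no other point of the set. Keep the triangles outside the polygons. They have sides at least $\sigma$ and circumradius at most $\sigma$. They are therefore uniformly nondegenerate, and number at most $Cn$.

Finally, order the remaining vertices so that each is adjacent to a polygon vertex or to an earlier vertex. Move each in turn by at most $\sigma/100$, so that its distance and angle from that neighbour lie on a fixed fine grid. Each displacement is measured from the vertex's original position, so errors do not accumulate. This gives properties 1–3.

## APPENDIX B

In this appendix we prove (4.4). The use of reflection positivity to obtain bounds exponential in the volume is familiar from constructive field theory [23]. Here we reflect in the boundary of a ribbon graph.

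**Zero momentum.** The non-compact bosons may be replaced by compact space-like ones, which changes the sphere correlators only by phases on the oscillators. The whole matter theory then satisfies (A).

Give the sphere a smooth metric $g$ that is hyperbolic on the triangles and rotationally symmetric on the end tiles. Choose a circle in every tile:

- in an ordinary end tile, $|w_i|=R$;
- in the special tile, a circle about the puncture;
- in a triangle, the inscribed circle shrunk to half its radius.

Make $g$ a product near each circle by a rotationally symmetric Weyl transformation. All these choices depend only on the shape of the tile.

Let $Y$ be the sphere with the enclosed discs removed. The disc containing $a_i$ has amplitude $R^{-H}a_i$ times a fixed constant. The other discs have amplitudes of bounded norm. By the Cauchy–Schwarz inequality,

$$|\langle a_1\cdots a_n\rangle|\le C^n\,\frac{Z(Y\cup\bar Y)^{1/2}}{Z(S^2,g)}\prod_i\|R^{-H}a_i\| ,\tag{B.1}$$

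where $Y\cup\bar Y$ is the double of $Y$.

Across each edge of the tiling draw an arc joining the circles in the two adjacent tiles, radial at its ends. The arcs can be taken disjoint and smoothly dependent on the shapes of those tiles. In the double they become closed curves. These cut it into one sphere with holes for each vertex of the tiling.

Replace each curve by the core circle of a thin annulus around it, and make the metric a product there. The Weyl anomaly is local, so this costs a factor of at most $C^n$.

Each piece now depends only on the tiles around one vertex. It belongs to one of finitely many compact families, so by (A) its amplitude has norm at most $C$. No piece is sewn to itself. Contracting two Hilbert–Schmidt tensors over any set of indices gives a tensor whose norm is at most the product of their norms. Sewing the pieces one at a time therefore gives

$$Z(Y\cup\bar Y)\le C^n .\tag{B.2}$$

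For the denominator, write $g=e^{2\omega}g_0$ with $g_0$ the unit round metric. Onofri's inequality [24] states that

$$\frac1{4\pi}\int\big(|\nabla\omega|^2+2\omega\big)\ge\log\frac1{4\pi}\int e^{2\omega}.$$

Hence $Z(S^2,g)\ge Z(S^2,g_0)\,(\mathrm{Area}/4\pi)^{26/6}\ge C^{-1}$. This proves (4.4) at zero momentum, for any radius $R<R_3$.

**Nonzero momentum.** In each of the at most $n^m$ terms arising from (2.1), at most $m$ punctures carry momenta $p_j$. Let $z$ be a global coordinate. By Wick's theorem the correlator equals

$$\prod_{j<l}\rho_{jl}^{\,\alpha'p_j\cdot p_l/2}\;\langle E_1a_1\cdots E_na_n\rangle_{p=0},\qquad \rho_{jl}=\frac{|z_j-z_l|^2}{|dz/dw_j|\,|dz/dw_l|},\tag{B.3}$$

with the derivatives taken at the punctures. Here $E_i$ is the exponential of a linear combination of annihilation operators. Its coefficients are linear in the Taylor coefficients, in $w_i$, of the functions $\log\frac{z-z_j}{z-z_l}$, with any term $\log w_i$ removed.

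The function $(z-z_j)/(z-z_l)$ is univalent, and is finite and nonzero away from the two punctures. By Koebe's theorem its logarithmic derivative is bounded in the metric $g$, once the poles at those punctures are subtracted. The sphere has diameter at most $Cn$, so $|\log\rho_{jl}|\le Cn$.

Choose $R<R_1<R_2<R_3$. The same bound shows that the $q$-th coefficient in $E_i$ is at most $CR_2^{-q}$. Thus $R_1^{-H}E_iR^{H}$ is the exponential of an annihilation operator with square summable coefficients, multiplied by $(R/R_1)^H$. The $k$-th term of this series has norm at most $C^{k+1}/\sqrt{k!}$, so the operator is bounded. The zero momentum estimate with radius $R_1$ now gives (4.4).

## APPENDIX C

In this appendix we prove (4.5). Keep $R<R_1<R_2<R_3$ and the metric $g$ of appendix B. A ghost monomial at puncture $i$ has the form

$$\prod_{q\in N_i}b_{-q}\prod_{q\in M_i}c_{1-q}|0\rangle,\qquad N_i\subset\{2,3,\dots\},\quad M_i\subset\{0,1,\dots\}.$$

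The mode $c_{1-q}$ inserts the $q$-th Taylor coefficient $\gamma_{iq}$ of $c(w_i)$. The mode $b_{-q}$ inserts $\pm b(\mu_{iq})$, where $b(\mu)=\frac1\pi\int\mu b$ and $\mu_{iq}=w_i^{1-q}\bar\partial\kappa$. Here $\kappa$ is a fixed radial function falling from $1$ to $0$ on $R_2<|w_i|<R_3$. The finitely many modes at the special puncture are treated in the same way.

By Wick's theorem a nonzero correlator is, up to sign, a determinant. Its rows are the functionals $\gamma_{iq}$. Its columns are the Möbius vector fields $1,z,z^2$, together with a solution of $\bar\partial v=\mu$ for each insertion $b(\mu)$. The entries can be large, so we first rearrange the matrix.

Take a connected patch of boundedly many tiles and three vertices in it. Let $v^0$ be the Möbius field that agrees with $v$ at these vertices. On the patch,

$$|v-v^0|_g\le C\|\bar\partial v\|_\infty .\tag{C.1}$$

To see this, choose $z$ so that the vertices lie at $0,1,\infty$. Then

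$$(v-v^0)(z)=-\frac1\pi\int\frac{z(z-1)\,\bar\partial v(t)}{t(t-1)(t-z)}\,d^2t ,$$

which is bounded by $C\|\bar\partial v\|_\infty$ in the round metric. The patch together with its neighbouring tiles belongs to one of finitely many compact families. The injective holomorphic maps $z$ on it, so normalized, also form a compact family, by the theorems of Montel and Hurwitz. The round metric and $g$ are therefore uniformly comparable on the patch, which proves (C.1).

For each vertex $a$ of the tiling, add a row $\gamma_a$ giving the value of $v$ at $a$ in a unit frame. Also add a column given by a smooth bump field with value one at $a$. Take these bumps to have disjoint supports outside the discs $|w_i|\le R_3$. The enlarged matrix is block triangular and has the same determinant.

Multiply the column of $\mu_{iq}$ by $R_1^q$. Since $|\mu_{iq}|\le CR_2^{-q}$, eq. (4.3) shows that the columns now obey

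$$\Big\|\sum_v|\bar\partial v|\Big\|_\infty\le C .\tag{C.2}$$

Order the vertices so that the first three span a triangle and each later one is adjacent to an earlier one. Each later vertex then has three earlier vertices within three edges of it. Replace its row by $v\mapsto\gamma_a(v-v^0)$, with $v^0$ defined by those three. Do the same for $\gamma_{iq}$, using three vertices of the $i$-th polygon. These row operations are unitriangular, so they preserve the determinant.

All rows except those of the first three vertices now annihilate the Möbius fields. The determinant factorizes into a $3\times3$ block and a remainder. The block is Möbius invariant, and is bounded by the comparison of metrics above.

In the remainder, the sum of the absolute values along a row is the value of that row on a sum of the columns with suitable phases. By (C.1) and (C.2) it is at most $C$ for a vertex row. For the row $\gamma_{iq}$ it is at most $CR_2^{-q}$ by Cauchy's estimate, since every column is holomorphic on $|w_i|<R_2$.

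A determinant is bounded by the product of these row sums. Undoing the scaling of the columns, we find that the correlator is at most

$$C^n\prod_i\ \prod_{q\in M_i}\big(CR_2^{-q}\big)\prod_{q\in N_i}R_1^{-q}.\tag{C.3}$$

Multiplying by $R^{\sum\mathrm{wt}(G_i)}$ and summing over all $M_i$ and $N_i$ gives at most

$$C^n\prod_{q\ge0}\big(1+C(R/R_1)^q\big)^{2n}.$$

The product over $q$ converges, and (4.5) follows.
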